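\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lk}{\mathrm{Lk}^\infty}
\newcommand{\II}{\mathrm{II}}
\newcommand{\sign}{\operatorname{sign}}

\begin{document}

\title[Gauss-Bonnet formulas for closed semi-algebraic sets]{A direct proof of Dutertre's Gauss-Bonnet formulas for closed semi-algebraic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Dutertre's formulas for the Euler characteristic and the Lipschitz-Killing curvatures at infinity of a closed semi-algebraic set. It uses no normal cycle, no tangent cone and no kinematic formula.
\end{abstract}

\maketitle

\section{Introduction}

In [Fu], the normal cycle of a compact subanalytic set $X\subset\R^n$ was used by Fu to construct its Lipschitz-Killing measures $\Lambda_0(X,-),\ldots,\Lambda_n(X,-)$, and to show that the first one has total mass $\chi(X)$. Br\"ocker and Kuppe [BK] then wrote these measures as integrals over the strata of $X$.

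In [Du1] and [Du2], Dutertre found what the equality $\Lambda_0(X,X)=\chi(X)$ becomes when $X$ is semi-algebraic and only closed. To state his results, we use the following notation:
\begin{itemize}
\item $B_R$ and $S_R$ are the closed ball and the sphere of $\R^n$ with center $0$ and radius $R$, and $b_k$ and $s_k$ are the volumes of the unit ball and the unit sphere of dimension $k$;
\item $\Lk(X)$ is the link at infinity, that is $X\cap S_R$ for $R$ large;
\item $G_n^j$ is the space of $j$-dimensional linear subspaces of $\R^n$, of total volume $g_n^j$, and
$$\ell_j(X)=\frac{1}{2g_n^j}\int_{G_n^j}\chi(\Lk(X\cap H))\,dH\quad(1\le j\le n),$$
with $\ell_0(X)=\ell_{-1}(X)=0$.
\end{itemize}
For every closed semi-algebraic set $X\subset\R^n$, the limits
$$\Lambda_k^\infty(X)=\lim_{R\to+\infty}\frac{\Lambda_k(X,X\cap B_R)}{b_kR^k}$$
exist, and by [Du2, Corollary 3.8 and Theorem 3.9]:
\begin{equation}\label{A}
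\Lambda_k^\infty(X)=\ell_{n-k+1}(X)-\ell_{n-k-1}(X)\quad\text{for }1\le k\le n,
\end{equation}
\begin{equation}\label{B}
\chi(X)=\Lambda_0(X,X)+\sum_{k=1}^n\Lambda_k^\infty(X).
\end{equation}

In [Du2], formula \eqref{A} is first obtained for cones, from the spherical Gauss-Bonnet and kinematic formulas of [BB]. A general set is then degenerated to a constructible function on its tangent cone at infinity. This step needs the Fu--McCrory theorem on the specialization of normal cycles [FM], and a proof that specialization commutes with generic linear sections. Finally \eqref{B} is deduced from \eqref{A} and from the main result of [Du1]:
\begin{equation}\label{C}
\Lambda_0(X,X)=\chi(X)-\ell_n(X)-\ell_{n-1}(X).
\end{equation}
Two parts of this picture have since received more elementary proofs. In [Du3], Dutertre derived \eqref{C} from a study of generic linear functions at infinity. In [PSS], Pinheiro, Sampaio and da Silva proved a formula of the type \eqref{B} for definable surfaces with isolated singularities.

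We will prove \eqref{A}, \eqref{B} and \eqref{C} for all closed semi-algebraic sets, working directly on the strata of $X$. Besides the definition of the measures, we need only the index formula of stratified Morse theory, the area and coarea formulas, and basic semi-algebraic geometry. Counting the critical points of the squared distance to a random far point, and those of its opposite, gives \eqref{B} and a companion formula (Theorem \ref{GB}):
$$\tfrac12\chi(\Lk(X))=\Lambda_1^\infty(X)+\Lambda_3^\infty(X)+\cdots.$$
Next, for $k\ge1$, the mean value of $\Lambda_k^\infty(X\cap H)$ over the linear hyperplanes $H$ is $\Lambda_{k+1}^\infty(X)$ (Proposition \ref{shift}). So each section shifts the indices in the companion formula by one, and \eqref{A} and \eqref{C} follow (Theorem \ref{links}).

Several ideas in this proof are borrowed. Averaging critical points goes back to Chern and Lashof [CL], and to [BK] for stratified sets, and the Jacobian involved is that of Weyl's tube formula [We]. Limits of normalized curvatures of germs are obtained from bounded counting functions in [CM]. For convex polyhedra, our two counts are the nearest point decomposition and an identity of McMullen [Mc]; see also [Gl] and [HK]. For convex cones, the $\Lambda_k^\infty$ are the conic intrinsic volumes, and Theorem \ref{GB} and Proposition \ref{shift} are classical [AL]; our radial weight plays the same role as in the Steiner formula of [MT]. What we add is that such computations apply to $X$ itself, without passing to a cone: two simple lemmas control all the errors.

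Section 2 fixes the definitions and states the facts that we quote. Section 3 contains the proof. Section 4 spells out the result for submanifolds.

\section{Lipschitz-Killing measures and Morse indices}

We use freely the standard properties of semi-algebraic sets [BCR]. In particular, the number of isolated points in the fibres of a semi-algebraic family is bounded, and a semi-algebraic function of one variable is $C^1$ and monotone near $+\infty$.

Let $X\subset\R^n$ be a closed semi-algebraic set and let $y\in\R^n$. By Hardt's theorem, for $R$ large, $X\cap\{|x-y|\ge R\}$ is the product of $X\cap(y+S_R)$ with a half-line. Since the Euler characteristic with compact support $\chi_c$ is additive, we get $\chi(X\cap(y+S_R))=\chi(X)-\chi_c(X)$, which is independent of $y$. Thus, for $R$ large:
\begin{equation}\label{hardt}
\begin{aligned}
\chi(X\cap\{|x-y|\le R\})&=\chi(X),\\
\chi(X\cap\{|x-y|\ge R\})&=\chi(\Lk(X)).
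\end{aligned}
\end{equation}

Fix a finite semi-algebraic Whitney stratification of $X$, and let $V$ be a stratum of dimension $d$. We write $N_xV$ for its normal space at $x$, $S_x$ for the unit sphere of $N_xV$, and
$$NV=\{(x,\xi)\mid x\in V,\ \xi\in N_xV\}$$
for its normal bundle, which has dimension $n$. The second fundamental form $\II_{x,\xi}$ is the Hessian at $x$ of the restriction of $-\langle\xi,\cdot\rangle$ to $V$. We also view it as a symmetric endomorphism of $T_xV$, with eigenvalues $\kappa_1,\ldots,\kappa_d$. By Weingarten's formula:
\begin{equation}\label{tangent}
T_{(x,\xi)}NV=\{(e,\II_{x,\xi}e+\nu)\mid e\in T_xV,\ \nu\in N_xV\}.
\end{equation}
We equip $NV$ with the measure $d\xi\,dx$, so Jacobians are computed in the variables $(e,\nu)$. We denote by $\sigma_m=\sigma_m(\II_{x,\xi})$ the $m$-th elementary symmetric function of the $\kappa_i$, and by $\tau_m$ that of the $|\kappa_i|$. Both are positively homogeneous of degree $m$ in $\xi$, and both are zero for $m<0$.

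A pair $(x,\xi)\in NV$ is \emph{degenerate} if it lies in the closure of $NW$ for another stratum $W$. Since $\dim(\overline{NW}\setminus NW)<n$, these pairs form a null set. The \emph{normal Morse index} of a nondegenerate pair is:
$$\alpha(x,\xi)=1-\chi\big(\{z\in X\cap\Sigma\mid |z-x|\le\rho,\ \langle\xi,z-x\rangle=\delta\}\big),$$
where $0<\delta\ll\rho\ll1$ and $\Sigma$ is an affine subspace through $x$ complementary to $T_xV$. It does not depend on $\Sigma$, and it is locally constant on the set of nondegenerate pairs [GM, Part I, Chapter 7]. We put $\alpha=0$ at degenerate pairs. Then $\alpha$ is semi-algebraic, takes finitely many values, and is positively homogeneous of degree $0$ in $\xi$.

For $k\le d<n$, let:
$$\lambda_k^V(x)=\frac1{s_{n-k-1}}\int_{S_x}\alpha(x,v)\,\sigma_{d-k}(\II_{x,v})\,dv.$$
Let $\lambda_k^V=1$ if $k=d=n$, and $\lambda_k^V=0$ in all other cases. The Lipschitz-Killing measures are given on bounded Borel sets $U\subset X$ by:
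$$\Lambda_k(X,U)=\sum_V\int_{V\cap U}\lambda_k^V(x)\,dx.$$
They do not depend on the stratification and agree with those of Fu ([BK], [BB]). Polar coordinates give the following form of the definition, valid for all $d$ and $k$ in $\{0,\ldots,n\}$. If $\psi(|z|^2)$ is integrable on $\R^{n-k}$, then:
\begin{equation}\label{radial}
\int_{N_xV}\alpha\,\sigma_{d-k}\,\psi(|\xi|^2)\,d\xi=\lambda_k^V(x)\int_{\R^{n-k}}\psi(|z|^2)\,dz.
\end{equation}
If we embed $\R^n$ in a larger Euclidean space, then $\alpha$ and $\II$ do not depend on the new coordinates of $\xi$. Taking $\psi(t)=e^{-\pi t}$, we see that $\Lambda_k(X,-)$ does not change.

Lastly, we recall the index formula [GM, Part I, Chapter 3]. Let $f$ be a smooth function on $\R^n$ which is proper on $X$. A point $x\in V$ is critical if $\nabla f(x)\in N_xV$. Assume that there are finitely many critical points, and that at each of them the pair $(x,-\nabla f(x))$ and the Hessian of $f_{|V}$ are nondegenerate. If all the critical values lie in $]a,b[$, then:
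\begin{multline}\label{morse}
\chi(X\cap\{f\le b\})-\chi(X\cap\{f\le a\})\\
=\sum_{x\text{ critical}}\alpha(x,-\nabla f(x))\,\sign\det\operatorname{Hess}_x(f_{|V}).
\end{multline}
The critical values need not be distinct, since one can separate them by adding small bump functions that are constant near the critical points.

\section{Gauss-Bonnet formulas at infinity}

Throughout this section, $X\subset\R^n$ is a closed semi-algebraic set, stratified as above. Let $N$ be the disjoint union of the bundles $NV$ and let:
$$N_R=\{(x,\xi)\in N\mid |x|\le R,\ |\xi|\le1\}.$$
In an integral over $N$, the letter $d$ is the dimension of the stratum containing $x$.

\subsection{The normal bundle at infinity}

On a cone, the radial direction is tangent and lies in the kernel of the second fundamental form. Our first lemma says that this is almost true for $X$ far from the origin.

\begin{lemma}\label{curve}
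Let $V$ be a stratum and let $\eta>0$. If $x\in V$ and $|x|$ is large enough, then for every $v\in S_x$ there is a unit vector $e\in T_xV$ such that:
$$\Big|e-\frac{x}{|x|}\Big|<\eta\qquad\text{and}\qquad|\II_{x,v}e|<\frac{\eta}{|x|}.$$
In particular $|\langle x,\xi\rangle|\le\eta|x||\xi|$ for every $\xi\in N_xV$.
\end{lemma}

\begin{proof}
The pairs $(x,v)$ for which there is no such $e$ form a semi-algebraic set. If it is unbounded, it contains a semi-algebraic $C^1$ curve $(x(r),v(r))$, defined for large $r$, with $x(r)=r\theta(r)$ and $|\theta(r)|=1$. A bounded semi-algebraic function $h$ satisfies $rh'(r)\to0$: indeed $rh'(r)$ has a limit in $[-\infty,+\infty]$, and a nonzero limit would make $h$ unbounded. Applying this to the coordinates of $\theta$ and $v$, and using \eqref{tangent}, we get:
$$x'=\theta+r\theta'=\theta+o(1),\qquad r|\II_{x,v}x'|\le r|v'|=o(1).$$
So $e=x'/|x'|$ is suitable for large $r$, a contradiction.
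\end{proof}

\begin{lemma}\label{mass}
There is a constant $C$ such that for all $k\ge0$ and $R>0$:
$$\int_{N_R}\tau_{d-k}\,d\xi\,dx\le CR^k.$$
If the strata vary in a semi-algebraic family, $C$ can be chosen independent of the parameter.
\end{lemma}

\begin{proof}
By \eqref{tangent}, the map $N\to\R^{2n}$, $(x,\xi)\mapsto(x/R,\xi)$, has Jacobian:
$$\prod_{i=1}^d(R^{-2}+\kappa_i^2)^{1/2}\ge2^{-n}\prod_{i=1}^d(R^{-1}+|\kappa_i|)=2^{-n}\sum_{k=0}^dR^{-k}\tau_{d-k}.$$
By the Cauchy--Binet formula, this Jacobian is at most the sum of the absolute Jacobians of the maps $N\to\R^n$ obtained by keeping $n$ of the $2n$ coordinates. Each of these maps sends $N_R$ into $B_1$. Its regular points are isolated in their fibres, so the number of them in a fibre is bounded independently of the fibre, of $R$ and of the parameter. The area formula gives the result.
\end{proof}

By \eqref{radial}, the total variation of $\Lambda_k(X,-)$ on $X\cap B_R$ is therefore at most a constant times $R^k$. In particular $\Lambda_0(X,-)$ is a finite signed measure, and its total mass $\Lambda_0(X,X)$ can be computed along any exhaustion of $X$.

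For $\varepsilon\in\R$, consider the map $N\to\R^n$, $(x,\xi)\mapsto\varepsilon x+\xi$. By \eqref{tangent}, its Jacobian determinant is $\det(\varepsilon I+\II_{x,\xi})=\sum_{k\ge0}\varepsilon^k\sigma_{d-k}$. We put:
$$\iota_\varepsilon(x,\xi)=\alpha(x,\xi)\,\sign\det(\varepsilon I+\II_{x,\xi}),$$
with $\sign0=0$. For a bounded Borel function $h$ on $N$ which vanishes outside some $N_R$, the area formula reads:
\begin{equation}\label{area}
\sum_{k=0}^n\varepsilon^k\int_N\alpha\,\sigma_{d-k}\,h\,d\xi\,dx=\int_{\R^n}\ \sum_{\varepsilon x+\xi=w}\iota_\varepsilon(x,\xi)\,h(x,\xi)\,dw.
\end{equation}

\begin{lemma}\label{limit}
The limits $\Lambda_k^\infty(X)$ exist. Moreover, if $G$ is a $C^1$ function with compact support on $[0,+\infty[$, then:
$$\lim_{R\to+\infty}\frac1{R^k}\int_XG\Big(\frac{|x|}R\Big)\Lambda_k(X,dx)=\Lambda_k^\infty(X)\int_{\R^k}G(|y|)\,dy.$$
\end{lemma}

\begin{proof}
Fix $t\in\R$. In \eqref{area}, take $\varepsilon=t/R$ and let $h$ be the characteristic function of $N_R$. By \eqref{radial}, we obtain:
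$$\sum_{k=0}^nt^k\,b_{n-k}\frac{\Lambda_k(X,X\cap B_R)}{R^k}=\int_{\R^n}D(R,w)\,dw,$$
where $D$ is a bounded, integer-valued, semi-algebraic function which vanishes for $|w|>1+|t|$. For each $w$, the function $R\mapsto D(R,w)$ is eventually constant. By dominated convergence, the polynomial on the left has a finite limit for every $t$. Hence so do its coefficients.

For the second assertion, Fubini's theorem gives:
$$\frac1{R^k}\int_XG\Big(\frac{|x|}R\Big)\Lambda_k(X,dx)=-\int_0^\infty G'(r)\frac{\Lambda_k(X,X\cap B_{rR})}{R^k}\,dr.$$
The last quotient is at most a constant times $r^k$ in absolute value, and it tends to $\Lambda_k^\infty(X)b_kr^k$. It remains to note that $-\int_0^\infty G'(r)b_kr^k\,dr=\int_{\R^k}G(|y|)\,dy$.
\end{proof}

We have $\Lambda_0^\infty(X)=\Lambda_0(X,X)$, and we set $\Lambda_k^\infty(X)=0$ for $k>n$.

\subsection{Distance functions}

We can already prove \eqref{B}.

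\begin{theorem}\label{GB}
For every closed semi-algebraic set $X\subset\R^n$:
$$\chi(X)=\sum_{k=0}^n\Lambda_k^\infty(X)\qquad\text{and}\qquad\frac12\chi(\Lk(X))=\sum_{k\text{ odd}}\Lambda_k^\infty(X).$$
\end{theorem}

\begin{proof}
Put $\chi_+=\chi(X)$ and $\chi_-=\chi(X)-\chi(\Lk(X))$. We have to show that $\chi_\pm=\sum_k(\pm1)^k\Lambda_k^\infty(X)$.

Let $\varepsilon=\pm1/R$ and, for $w\in\R^n$, let $f(x)=\frac\varepsilon2|x-w/\varepsilon|^2$. A point $x\in V$ is critical exactly when the vector $\xi=-\nabla f(x)=w-\varepsilon x$ is normal to $V$, and the Hessian of $f_{|V}$ is then $\varepsilon I+\II_{x,\xi}$. Almost every $w$ is a regular value of the map $(x,\xi)\mapsto\varepsilon x+\xi$ and is not the image of a degenerate pair. For such a $w$ we apply \eqref{morse} with $a\ll0\ll b$. If $\varepsilon>0$, the sets $\{f\le a\}$ and $\{f\le b\}$ are the empty set and a large ball. If $\varepsilon<0$, they are the complement of a large open ball and the whole space. By \eqref{hardt}, we get:
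\begin{equation}\label{degree}
\sum_{\varepsilon x+\xi=w}\iota_\varepsilon(x,\xi)=\chi_\pm.
\end{equation}

Choose a $C^1$ function $g$ on $[0,+\infty[$, supported in $[0,\frac14]$, such that $\int_{\R^n}g(|w|^2)\,dw=1$. We compare the following two functions on $N$:
$$h=g(|\varepsilon x+\xi|^2),\qquad\tilde h=g(|\varepsilon x|^2+|\xi|^2).$$
Clearly $\tilde h$ vanishes outside $N_R$. So does $h$ when $R$ is large. Indeed, by Lemma \ref{curve} there is $r_0$ such that $|\varepsilon x+\xi|^2\ge\frac12(|\varepsilon x|^2+|\xi|^2)$ for $|x|\ge r_0$, while $|\varepsilon x+\xi|\ge|\xi|-\frac12$ for $|x|\le r_0\le R/2$. The same lemma shows that $\sup_{N_R}|\varepsilon\langle x,\xi\rangle|$ tends to $0$ as $R\to+\infty$, hence so does $\sup|h-\tilde h|$.

By \eqref{degree}, the right-hand side of \eqref{area} for this $h$ is $\chi_\pm$. By Lemma \ref{mass}, replacing $h$ by $\tilde h$ changes the left-hand side by $o(1)$. With \eqref{radial}, this gives:
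$$\chi_\pm=\sum_{k=0}^n\frac{(\pm1)^k}{R^k}\int_XG_k\Big(\frac{|x|}R\Big)\Lambda_k(X,dx)+o(1),$$
where $G_k(r)=\int_{\R^{n-k}}g(r^2+|z|^2)\,dz$. Since $\int_{\R^k}G_k(|y|)\,dy=1$, Lemma \ref{limit} ends the proof.
\end{proof}

\subsection{Linear sections}

To separate the terms of these sums, we cut $X$ with hyperplanes through the origin.

\begin{proposition}\label{shift}
For every closed semi-algebraic set $X\subset\R^n$ and every $k\ge1$:
$$\frac1{s_{n-1}}\int_{S^{n-1}}\Lambda_k^\infty(X\cap u^\perp)\,du=\Lambda_{k+1}^\infty(X).$$
\end{proposition}

\begin{proof}
A uniformly distributed hyperplane of a larger Euclidean space meets $\R^n$ in a uniformly distributed hyperplane. So we may enlarge $n$, and assume that $\dim X<n$ and $p:=n-k-1\ge1$. We may also assume that $\{0\}$ is a stratum if $0\in X$.

\emph{Step 1: an exact formula.} Let $V\ne\{0\}$ be a stratum, and let $u^T$ be the orthogonal projection of $u$ on $T_xV$. The equation $\langle x,u\rangle=0$ defines a smooth hypersurface of $V\times S^{n-1}$, with normal vector $(u^T,x)$. By Sard's theorem for its projection to $S^{n-1}$, almost every hyperplane $H=u^\perp$ is transverse to $V$. So for almost every $u$ the sets $V\cap H$, together with $X\cap\{0\}$, give a Whitney stratification of $X\cap H$. Only the strata $V$ of dimension $d\ge k+1$ contribute to $\Lambda_k(X\cap H,-)$ or to $\Lambda_{k+1}(X,-)$. We fix one and put $m=d-k-1$. The coarea formula for the two projections of the hypersurface gives, for a nonnegative or integrable function $F$:
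\begin{equation}\label{coarea}
\int_{S^{n-1}}\int_{V\cap u^\perp}F\,dx\,du=\int_V\int_{S^{n-1}\cap x^\perp}F\,\frac{|u^T|}{|x|}\,du\,dx.
\end{equation}

Let $x\in V\cap H$ with $u^T\ne0$. The map $\xi\mapsto\xi'=\xi-\langle\xi,u\rangle u$ is an isomorphism from $N_xV$ onto the normal space of $V\cap H$ in $H$. Since $|\xi'|^2=|\xi|^2-\langle\xi,u\rangle^2$, its Jacobian is $|u^T|$. The linear forms $\langle\xi,\cdot\rangle$ and $\langle\xi',\cdot\rangle$ agree on $H$. Hence the second fundamental form of $V\cap H$ in the direction $\xi'$ is the restriction $\II^H_{x,\xi}$ of the quadratic form $\II_{x,\xi}$ to $T_xV\cap H$. Likewise, taking $\Sigma\subset H$, we see that the normal index of $X\cap H$ at $(x,\xi')$ is $\alpha(x,\xi)$ when neither pair is degenerate. Degenerate pairs can be neglected, because by \eqref{coarea} a null subset of $V$ meets almost every $H$ in a null subset of $V\cap H$.

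We now apply \eqref{radial} in $H$, with $\psi$ the characteristic function of $[0,1]$, and we write $\xi=tv$ with $v\in S_x$. The radial integral is that of $t^{p-1}$ from $0$ to $(1-\langle u,v\rangle^2)^{-1/2}$, and $pb_p=s_{p-1}$. So for almost all $u$ and almost all $x\in V\cap H$:
$$\lambda_k^{V\cap H}(x)=\frac{|u^T|}{s_{p-1}}\int_{S_x}\alpha(x,v)\,\frac{\sigma_m(\II^H_{x,v})}{(1-\langle u,v\rangle^2)^{p/2}}\,dv.$$
Let $e_1,\ldots,e_d$ be an orthonormal basis of eigenvectors of $\II_{x,v}$, and let $\sigma_m^{(i)}$ be the $m$-th elementary symmetric function of the $\kappa_j$, $j\ne i$. If $A$ is symmetric and $a$ is a unit vector, the restriction of the quadratic form of $A$ to $a^\perp$ has determinant $\langle\operatorname{adj}(A)a,a\rangle$. Taking $A=tI+\II_{x,v}$ and comparing the coefficients of $t^k$, we find:
$$|u^T|^2\sigma_m(\II^H_{x,v})=\sum_{i=1}^d\sigma_m^{(i)}\langle u,e_i\rangle^2.$$
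Therefore, for $\varphi$ continuous with compact support in $\R^n\setminus\{0\}$, \eqref{coarea} gives:
\begin{equation}\label{exact}
\int_{S^{n-1}}\int_{V\cap u^\perp}\varphi\,\lambda_k^{V\cap u^\perp}dx\,du=\frac1{s_{p-1}}\int_V\frac{\varphi(x)}{|x|}\int_{S_x}\alpha(x,v)J(x,v)\,dv\,dx,
\end{equation}
where:
$$J(x,v)=\sum_{i=1}^d\sigma_m^{(i)}\,q\Big(\frac x{|x|},v,e_i\Big),\qquad q(\theta,v,z)=\int_{S^{n-1}\cap\theta^\perp}\frac{\langle u,z\rangle^2\,du}{(1-\langle u,v\rangle^2)^{p/2}}.$$
All these integrals converge absolutely by Lemma \ref{mass}, since $|\sigma_m^{(i)}|\le\tau_m$ and, as we show next, $q$ is bounded.

\emph{Step 2: the function $J$ at infinity.} The function $q$ is continuous on the compact set of triples of unit vectors with $z\perp v$. Indeed $\langle u,z\rangle^2\le1-\langle u,v\rangle^2$, so the integrand is $O(\operatorname{dist}(u,\pm v)^{2-p})$. As we integrate over a great sphere of dimension $n-2$, the points within distance $\delta$ of $\pm v$ contribute $O(\delta^{n-p})=O(\delta^{k+1})$, uniformly in $(\theta,v,z)$.

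If $\theta\perp v$, then $q(\theta,v,\cdot)$ is a quadratic form on $v^\perp$ which depends only on the projection of $z$ on $\{\theta,v\}^\perp$, and which is invariant under the orthogonal group of this space. So in this case $q(\theta,v,z)=c(1-\langle\theta,z\rangle^2)$, where $c$ depends only on $n$ and $k$.

Let $|x|\to+\infty$ and let $e$ be given by Lemma \ref{curve}, with $\eta\to0$. Then $e\perp v$, $e-x/|x|=o(1)$ and $\kappa_i\langle e,e_i\rangle=o(1/|x|)$, uniformly in $(x,v)$. By the uniform continuity of $q$:
$$J(x,v)=c\sum_{i=1}^d\sigma_m^{(i)}\big(1-\langle e,e_i\rangle^2\big)+o(\tau_m).$$
Since $\sum_i\sigma_m^{(i)}=(d-m)\sigma_m=(k+1)\sigma_m$ and $\sigma_m^{(i)}=\sigma_m-\kappa_i\sigma_{m-1}^{(i)}$, this becomes:
\begin{equation}\label{kernel}
J(x,v)=ck\,\sigma_m+o\Big(\tau_m+\frac{\tau_{m-1}}{|x|}\Big).
\end{equation}

\emph{Step 3: the limit.} Fix a nonzero $C^1$ function $G\ge0$ supported in $[\frac12,1]$. Take $\varphi(x)=R^{-k}G(|x|/R)$ in \eqref{exact}, insert \eqref{kernel} and sum over the strata. The main term involves $\frac1{s_{p-1}}\int_{S_x}\alpha\,\sigma_m\,dv=\lambda_{k+1}^V(x)$. By homogeneity in $\xi$, the error is at most:
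$$o(1)\int_{N_R}\big(R^{-k-1}\tau_{d-k-1}+R^{-k-2}\tau_{d-k-2}\big)\,d\xi\,dx,$$
which tends to $0$ by Lemma \ref{mass}. Thus:
\begin{multline*}
\int_{S^{n-1}}\bigg(\frac1{R^k}\int_{X\cap u^\perp}G\Big(\frac{|x|}R\Big)\Lambda_k(X\cap u^\perp,dx)\bigg)du\\
=\frac{ck}{R^{k+1}}\int_X\frac{G(|x|/R)}{|x|/R}\,\Lambda_{k+1}(X,dx)+o(1).
\end{multline*}
For almost all $u$, the expression in parentheses is bounded independently of $u$ and $R$. This follows from Lemma \ref{mass} for the families $V\cap u^\perp$, because the normal indices of the sections are values of $\alpha$. By Lemma \ref{limit} and dominated convergence, we obtain:
$$\frac1{s_{n-1}}\int_{S^{n-1}}\Lambda_k^\infty(X\cap u^\perp)\,du=c'\Lambda_{k+1}^\infty(X),$$
where $c'$ does not depend on $X$. Taking for $X$ a linear subspace of dimension $k+1$, we find $c'=1$.
\end{proof}

Formulas \eqref{A} and \eqref{C} now follow.

\begin{theorem}\label{links}
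For every closed semi-algebraic set $X\subset\R^n$:
$$\Lambda_k^\infty(X)=\ell_{n-k+1}(X)-\ell_{n-k-1}(X)\quad\text{for }1\le k\le n,$$
and:
$$\Lambda_0(X,X)=\chi(X)-\ell_n(X)-\ell_{n-1}(X).$$
\end{theorem}

\begin{proof}
Let $0\le j\le n-1$. If $u_1,\ldots,u_j$ are independent and uniformly distributed in $S^{n-1}$, then $L=u_1^\perp\cap\cdots\cap u_j^\perp$ is uniformly distributed in $G_n^{n-j}$. By Hardt's theorem, $\chi(\Lk(X\cap L))$ is a bounded semi-algebraic function of $(u_1,\ldots,u_j)$. Apply the second formula of Theorem \ref{GB} to $X\cap L$, and average over $u_j,\ldots,u_1$ in turn, using Proposition \ref{shift} each time. We get:
$$\ell_{n-j}(X)=\Lambda_{j+1}^\infty(X)+\Lambda_{j+3}^\infty(X)+\Lambda_{j+5}^\infty(X)+\cdots.$$
This also holds for $j=n$ and $j=n+1$, where both sides are zero. Subtracting the case $j=k+1$ from the case $j=k-1$ gives the first formula. Adding the cases $j=0$ and $j=1$ gives $\ell_n(X)+\ell_{n-1}(X)=\sum_{k\ge1}\Lambda_k^\infty(X)$, and the second formula follows from Theorem \ref{GB}.
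\end{proof}

Applying these theorems to $X-x_0$, one obtains the versions stated in [Du2] in which the balls are centered at a point $x_0$ and the sections pass through $x_0$.

\section{The case of submanifolds}

Let $M$ be a complete open oriented surface of finite topological type, whose Gauss curvature $K$ is integrable. Cohn-Vossen [Co] showed that the defect $2\pi\chi(M)-\int_MK$ is nonnegative. Shiohama [Sh] identified it with the limit of $2A(t)/t^2$, where $A(t)$ is the area of a geodesic disc of radius $t$. In higher dimension, Dillen and K\"uhnel [DK] computed the defect of a Euclidean submanifold with cone-like ends from the curvatures of its set of limit directions. The semi-algebraic counterpart of these results is due to Dutertre [Du2, Theorems 4.1 and 4.3], and we recover it as follows.

Let $X\subset\R^n$ be a closed semi-algebraic submanifold of dimension $d$, with $0<d<n$. We take $X$ as the only stratum, so that $\alpha=1$. The Lipschitz-Killing-Weyl curvatures $K_i(x)=\int_{S_x}\sigma_i(\II_{x,v})\,dv$ satisfy $K_i=s_{n-d+i-1}\lambda^X_{d-i}$, and the symmetry $v\mapsto-v$ shows that they vanish for odd $i$. Theorems \ref{GB} and \ref{links} then take the following form.

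\begin{theorem}
For such a submanifold $X$:
$$\chi(X)=\sum_{0\le2i\le d}\ \lim_{R\to+\infty}\frac1{s_{n-d+2i-1}\,b_{d-2i}\,R^{d-2i}}\int_{X\cap B_R}K_{2i}\,dx.$$
For $2i<d$, the term of index $i$ equals $\ell_{n-d+2i+1}(X)-\ell_{n-d+2i-1}(X)$. For $2i=d$, it is the total curvature $\frac1{s_{n-1}}\int_XK_d\,dx$. \qed
\end{theorem}

\begin{thebibliography}{BCR}

\bibitem[AL]{AL} D. Amelunxen, M. Lotz, Intrinsic volumes of polyhedral cones: a combinatorial perspective, \emph{Discrete Comput. Geom.} 58 (2017), 371--409.

\bibitem[BB]{BB} A. Bernig, L. Br\"ocker, Courbures intrins\`eques dans les cat\'egories analytico-g\'eom\'etriques, \emph{Ann. Inst. Fourier} 53 (2003), 1897--1924.

\bibitem[BCR]{BCR} J. Bochnak, M. Coste, M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem[BK]{BK} L. Br\"ocker, M. Kuppe, Integral geometry of tame sets, \emph{Geom. Dedicata} 82 (2000), 285--323.

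\bibitem[CL]{CL} S.-S. Chern, R. K. Lashof, On the total curvature of immersed manifolds, \emph{Amer. J. Math.} 79 (1957), 306--318.

\bibitem[Co]{Co} S. Cohn-Vossen, K\"urzeste Wege und Totalkr\"ummung auf Fl\"achen, \emph{Compositio Math.} 2 (1935), 69--133.

\bibitem[CM]{CM} G. Comte, M. Merle, \'Equisingularit\'e r\'eelle II: invariants locaux et conditions de r\'egularit\'e, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 41 (2008), 221--269.

\bibitem[DK]{DK} F. Dillen, W. K\"uhnel, Total curvature of complete submanifolds of Euclidean space, \emph{Tohoku Math. J.} 57 (2005), 171--200.

\bibitem[Du1]{Du1} N. Dutertre, A Gauss-Bonnet formula for closed semi-algebraic sets, \emph{Adv. Geom.} 8 (2008), 33--51.

\bibitem[Du2]{Du2} N. Dutertre, Euler characteristic and Lipschitz-Killing curvatures of closed semi-algebraic sets, \emph{Geom. Dedicata} 158 (2012), 167--189. Statement numbers refer to the preprint arXiv:1002.0767.

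\bibitem[Du3]{Du3} N. Dutertre, On the topology of semi-algebraic functions on closed semi-algebraic sets, \emph{Manuscripta Math.} 139 (2012), 415--441.

\bibitem[Fu]{Fu} J. H. G. Fu, Curvature measures of subanalytic sets, \emph{Amer. J. Math.} 116 (1994), 819--880.

\bibitem[FM]{FM} J. H. G. Fu, C. McCrory, Stiefel-Whitney classes and the conormal cycle of a singular variety, \emph{Trans. Amer. Math. Soc.} 349 (1997), 809--835.

\bibitem[Gl]{Gl} S. Glasauer, An Euler-type version of the local Steiner formula for convex bodies, \emph{Bull. London Math. Soc.} 30 (1998), 618--622.

\bibitem[GM]{GM} M. Goresky, R. MacPherson, \emph{Stratified Morse Theory}, Springer, 1988.

\bibitem[HK]{HK} D. Hug, Z. Kabluchko, An inclusion-exclusion identity for normal cones of polyhedral sets, arXiv:1612.07915.

\bibitem[MT]{MT} M. B. McCoy, J. A. Tropp, From Steiner formulas for cones to concentration of intrinsic volumes, \emph{Discrete Comput. Geom.} 51 (2014), 926--963.

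\bibitem[Mc]{Mc} P. McMullen, Non-linear angle-sum relations for polyhedral cones and polytopes, \emph{Math. Proc. Cambridge Philos. Soc.} 78 (1975), 247--261.

\bibitem[PSS]{PSS} L. H. Pinheiro, J. E. Sampaio, E. C. da Silva, Gauss--Bonnet theorem for o-minimal surfaces with isolated singularities, arXiv:2611.24879.

\bibitem[Sh]{Sh} K. Shiohama, Total curvatures and minimal areas of complete open surfaces, \emph{Proc. Amer. Math. Soc.} 94 (1985), 310--316.

\bibitem[We]{We} H. Weyl, On the volume of tubes, \emph{Amer. J. Math.} 61 (1939), 461--472.

\end{thebibliography}

\end{document}
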